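\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\OP}{O_{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the location and shape of transition fronts in arbitrarily and randomly shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation in an environment whose heterogeneous part outruns the invasion front but is otherwise arbitrary. The shift need not have a speed, and it may be rough or random. We prove that one expression in the solution $\psi$ of the linearized equation, namely $|\psi_x+x\psi/(2t)|+\psi/t$, locates the front up to a bounded error in time. Every limiting profile is a superposition of traveling waves, and the solution converges to one wave if and only if it has a spreading speed. When the shift is a Brownian motion with drift, the position of the nonlocally pulled front has explicit terms of order $t$, $t^{1/2}$, $t^{1/3}$ and $t^{1/6}$. The main tool is an extension of Bramson's theory to a growing domain with arbitrary exponentially small boundary data.
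\end{abstract}

\section{Introduction}

This paper concerns the invasion front of the equation
\begin{equation}\label{eq}
\begin{cases}
u_t=u_{xx}+u\,(r(t,x)-u)&\text{for }t>0,\ x\in\R,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Here $u$ is a population density and $r$ is its intrinsic growth rate. The model case is the shifting environment $r=g(x-X(t))$, which describes a habitat displaced by climate change \cite{PL,BDNZ} or by a faster competitor \cite{HS,GL}. We track the front by
\[
\xi_b(t):=\sup\{x:\ u(t,x)\ge b\}.
\]
Lam and Wu \cite{LW} asked for which $g$ and $X$ the solution converges to a traveling wave in some moving frame, and where that frame is. They treated a step function $g$ and $X(t)=\beta t-\eta\log(1+t)$. We answer both questions for every environment whose heterogeneity stays linearly far ahead of the front.

\subsubsection*{Fronts in a homogeneous environment}

Let $r\equiv R$. For $0<\lambda\le\sqrt R$ there is a decreasing wave $\Phi_\lambda(x-c_\lambda t)$ connecting $R$ to $0$, with $c_\lambda=\lambda+R/\lambda$. We normalize it at $+\infty$ by $\Phi_\lambda(z)\sim e^{-\lambda z}$ if $\lambda<\sqrt R$, and by $\Phi_\lambda(z)\sim ze^{-\lambda z}$ if $\lambda=\sqrt R$. Bramson \cite{Br} characterized the initial data attracted by each wave. He also gave formulas for the front, which take different forms for supercritical and critical waves. See \cite{Uc,Lau,HNRR,AGX,Zh} for analytic approaches. Irregular data need not select any speed \cite{HNa}, and waves of different speeds can be superposed into entire solutions \cite{HN}.

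We shall use three known results, stated for $r\equiv1$. Put
\[
\Gamma_D(t):=2t-\tfrac32\log(1+t)+D .
\]
\begin{itemize}
\item[\bf(K1)] \cite{KPP,Br} The solution $w$ with datum $\mathbf 1_{(-\infty,0]}$ satisfies $w(t,\Gamma_0(t))\ge1/C$ and $w(t,\Gamma_0(t)+z)\le C(1+z)e^{-z}$ for $t>0$, $z\ge0$.
\item[\bf(K2)] \cite{Br} The solution with datum $\min\{1,e^{-x}\}$ has $\xi_b(t)=2t-\frac12\log t+O(1)$ for $0<b<1$.
\item[\bf(K3)] \cite[Theorem 3.5]{BH} An entire solution lying between two translates of $\Phi_1(x-2t)$ is a translate of $\Phi_1(x-2t)$.
\end{itemize}

\subsection{Fronts in an irregularly shifting environment}

Let $g=1-a$ on $(-\infty,0]$ and $g=1$ on $(0,\infty)$, with $0<a<1$. Let $X(t)=\beta t$ with $\beta>2$, and let $u_0$ vanish for large $x$. By \cite{HS,LY} the spreading speed is
\begin{equation}\label{speed}
c_*=\lambda_*+\frac{1-a}{\lambda_*},\qquad \lambda_*=\min\Big\{\frac\beta2-\sqrt a,\ \sqrt{1-a}\Big\}.
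\end{equation}
For $\beta<\beta_c:=2(\sqrt a+\sqrt{1-a})$ it exceeds $2\sqrt{1-a}$, and the front is called nonlocally pulled. Speeds are known in many related problems, including moving patches \cite{GGM}; see the survey \cite{LWY}. Bovier and Hartung \cite{BoH} analyzed an accelerated front by the Feynman--Kac formula. The extremes of branching Brownian motion with a static two-valued branching rate are studied in \cite{half}.

The work closest to ours is \cite{LW}. There the front is located up to $O(1)$ by passing to a growing domain, on whose boundary the solution behaves like a power times an exponential. No such behavior is available when $X$ is irregular. Our assumptions are the following.
\begin{itemize}
\item[\bf(H1)] $r$ is measurable and $0<\inf r\le\sup r<\infty$. Also $0\le u_0\in L^\infty$ and $\liminf_{x\to-\infty}u_0(x)>0$.
\item[\bf(H2)] There are $R>0$, $c>2\sqrt R$ and $\omega\in L^1(0,\infty)$ such that $|r(t,x)-R|\le\omega(t)$ for $x\le ct$.
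\item[\bf(H3)] $\limsup_{t\to\infty}\xi_{b_0}(t)/t<c$ for some $b_0\in(0,\inf r)$.
\end{itemize}
No structure is imposed on $r$ in $\{x>ct\}$. If $u_0$ vanishes for large $x$ and $c>2\sqrt{\sup r}$, then (H3) is automatic. For such data, (H2) and (H3) therefore hold for $r=g(x-X(t))$ as soon as $g(y)=R+O(|y|^{-p})$ at $-\infty$ for some $p>1$, and
\[
\liminf_{t\to\infty}X(t)/t>2\sqrt{\sup g}.
\]

\subsubsection*{Our approach}

The heterogeneity acts on the front only through the values of $u$ on the ray $x=ct$. Mass that leaves the ray at time $s$ and reaches the front at time $t$ must avoid the saturated zone on its way. We show that the surviving fraction is of order $(1+s)/t$, whatever the boundary values are. The Galilean operator $\partial_x+x/(2t)$ produces essentially the same factor in the linear solution.

The use of Brownian bridges and barriers is due to Bramson \cite{Br}, and the reduction to a growing domain comes from \cite{LW}. The new difficulty is that the past trajectory of the front is unknown and may even be discontinuous. We use instead the curve $\Gamma_D$ through the point under study as a barrier. An inequality of Li--Yau type \cite{LiY} shows that the solution is small just ahead of this curve at all earlier times.

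\subsubsection*{Main results for general environments}

Fix any $t_0\ge0$. Let $\tilde r=R$ on $\{x\le ct,\ t\ge t_0\}$ and $\tilde r=r$ elsewhere. For a step function $g$, $c<\liminf X(t)/t$ and $t_0$ large, we simply have $\tilde r=r$. Let $\psi$ solve
\[
\psi_t=\psi_{xx}+\tilde r\psi,\qquad\psi(0,\cdot)=u_0,
\]
and define
\begin{equation}\label{Psi}
\Psi(t,x):=\Big|\psi_x+\frac{x}{2t}\psi\Big|+\frac{\psi}{t},\qquad m(t):=\sup\{x:\ \Psi(t,x)\ge1\}.
\end{equation}
The first result locates the front.

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H3)}. For all sequences $t_n\to\infty$ and $x_n\ge0$,
\[
u(t_n,x_n)\to0\iff\Psi(t_n,x_n)\to0,\qquad u(t_n,x_n)\to R\iff\Psi(t_n,x_n)\to\infty .
\]
For each $b\in(0,R)$ there is $C$ such that $m(t-C)\le\xi_b(t)\le m(t+C)$ for large $t$. Moreover, $\xi_b(t)-2\sqrt R\,t+\frac{3}{2\sqrt R}\log t$ stays bounded as $t\to\infty$ if
\begin{equation}\label{test}
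\int_0^\infty s\,e^{\sqrt R(c-2\sqrt R)s}\,\psi(s,cs)\,ds<\infty,
\end{equation}
and tends to $+\infty$ otherwise.
\end{theorem}

The error is measured in time because the assumptions do not exclude the appearance of new colonies ahead of the front. The second result decides when there is a limiting wave.

\begin{theorem}\label{T2}
Assume {\rm(H1)--(H3)} and let $b\in(0,R)$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\xi_b(t)/t$ has a limit as $t\to\infty$.
\item[\rm(ii)] There are $\lambda\in(0,\sqrt R]$ and a function $\tilde m$ such that $\sup_{x\in\R}|u(t,x)-\Phi_\lambda(x-\tilde m(t))|\to0$.
\end{itemize}
In that case the limit in {\rm(i)} is $c_\lambda$, and both $\tilde m(t)$ and $\xi_b(t)$ equal $m(t)+O(1)$.
\end{theorem}

Next we describe the solution when no speed exists. We take $R=1$ to lighten the notation. For $-1<\lambda\le1$ and a finite measure $\mu$ with compact support in $(-1,1]$, set
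\begin{gather*}
e_\lambda(\tau,y):=e^{-\lambda y+(1+\lambda^2)\tau},\qquad q_\lambda(z):=\int_0^ze^{-2(1-\lambda)z'}dz',\\
H_\mu(\tau,y):=\int e_\lambda(\tau,y)\,q_\lambda(y-2\tau)\,\mu(d\lambda).
\end{gather*}
Let $S_t\phi$ be the solution at time $t$ of $w_t=w_{xx}+w-w^2$ with datum $\min\{\phi_+,1\}$. We define the \emph{superposition}
\begin{equation}\label{Umu}
U_\mu(\tau,\cdot):=\lim_{T\to\infty}S_{T+\tau}H_\mu(-T,\cdot).
\end{equation}
The limit exists by Lemma~\ref{Lsup}. If $\mu$ is a point mass at $\lambda$, then $U_\mu$ is a wave moving to the right ($\lambda>0$), a wave moving to the left ($\lambda<0$), or a spatially constant solution ($\lambda=0$). Entire solutions indexed by measures go back to Hamel and Nadirashvili \cite{HN}. The factor $q_\lambda$ puts the critical wave on the same footing as the others; see \cite{Ma} for a related normalization of branching martingales.

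\begin{theorem}\label{T3}
Assume {\rm(H1)--(H3)} with $R=1$. Let $t_n\to\infty$, and let $u(t_n,x_n)$ stay in a compact subset of $(0,1)$.
\begin{itemize}
\item[\rm(i)] Along a subsequence, $u(t_n+\cdot,x_n+\cdot)\to U_\mu$ locally uniformly for some $\mu\neq0$. If \eqref{test} holds, $\mu$ is a point mass at $1$. Otherwise $\mu$ is the weak limit of the measures $\mu_{t_n,x_n}$ in \eqref{mu}, which are explicit linear functionals of $f(s)=u(s,cs)$.
\item[\rm(ii)] There is a set $\mathcal A\subset(0,\infty)$ of density one, depending only on $u$, such that $\mu$ is a point mass whenever all $x_n$ belong to $\mathcal A$.
\end{itemize}
\end{theorem}

\subsection{Formula of the level set for a random shift}

We now return to the profile of \cite{LW}, which may also be smoothed.
\begin{itemize}
\item[\bf(G)] $r=g(x-X(t))$ with $g,X$ measurable, $X$ locally bounded and $0<R=1-a\le g\le1$, $a>0$. The function $g$ tends exponentially fast to $1-a$ at $-\infty$ and to $1$ at $+\infty$. The datum $u_0$ is as in (H1) and vanishes for large $x$.
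\end{itemize}

\begin{corollary}\label{Cor}
Assume {\rm(G)} and $X(t)/t\to\beta>2$. Then Theorem~\ref{T2}{\rm(ii)} holds with $\lambda=\lambda_*$. If $\beta>\beta_c$, then $\xi_b(t)=c_*t-\frac3{2\lambda_*}\log t+O(1)$.
\end{corollary}

Fluctuations of $X$ thus do not affect the limiting shape of the front, but they can have a large effect on its position. Let $W$ be a standard two-sided Brownian motion, let $\sigma>0$, and suppose that almost surely
\begin{equation}\label{XW}
X(t)=\beta t+\sigma W(t)+O(\log(2+t)).
\end{equation}
By \cite{KMT}, this includes a habitat whose yearly displacements are i.i.d.\ with mean $\beta$, variance $\sigma^2$ and an exponential moment. For $2<\beta\le\beta_c$ put
\[
\alpha:=\frac{c_*-2\lambda_*}{2\sqrt a}\in[0,1),\qquad \ell_t:=\Big(\frac{\sigma(1-\alpha)t}{\sqrt a}\Big)^{2/3},\qquad B_t(v):=\frac{W(\alpha t)-W(\alpha t+\ell_tv)}{\sqrt{\ell_t}}.
\]
Note that $\alpha=0$ exactly when $\beta=\beta_c$. Let $M_t$ and $Z_t$ be the maximum and the maximizer of $B_t(v)-v^2$, taken over $v\in\R$ if $\beta<\beta_c$ and over $v\ge0$ if $\beta=\beta_c$. Since $B_t$ is a Brownian motion, $M_t>0$ almost surely and the law of $(M_t,Z_t)$ does not depend on $t$. Groeneboom \cite{Gr} expressed this law by Airy functions. We write $\OP(a_t)$ for a quantity whose ratio to $a_t$ is bounded in probability as $t\to\infty$.

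\begin{theorem}\label{T4}
Assume {\rm(G)} and \eqref{XW} with $2<\beta\le\beta_c$. For each $b\in(0,1-a)$,
\begin{equation}\label{expansion}
\xi_b(t)=c_*t-\frac{\sigma\sqrt a}{\lambda_*}\,W(\alpha t)+\frac{\sigma\sqrt{a\ell_t}}{\lambda_*}\,M_t-\frac{\beta\sigma^2}{2\lambda_*^2}\,\frac{W(\alpha t)Z_t}{\sqrt{\ell_t}}+\OP(\log t).
\end{equation}
\end{theorem}

For $\beta<\beta_c$ the three random terms have orders $t^{1/2}$, $t^{1/3}$ and $t^{1/6}$. The first shows that the front at time $t$ responds to the position of the habitat at the much earlier time $\alpha t$. The second is positive, so centered noise produces a systematic advance. For $\beta=\beta_c$ it is the only one of the three that remains.

\subsection{Discussion}

Table~\ref{tab} compares the deterministic and the random shift.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$\beta$ & $\sigma=0$ \cite{LW} & $\sigma>0$\\ \hline
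$2<\beta<\beta_c$ & $-\frac3{2\lambda_*}\log t$ & Gaussian term $t^{1/2}$, then advance $t^{1/3}$ (Theorem~\ref{T4})\\ \hline
$\beta=\beta_c$ & $-\frac5{4\lambda_*}\log t$ & advance $t^{1/3}$ (Theorem~\ref{T4})\\ \hline
$\beta>\beta_c$ & $-\frac3{2\lambda_*}\log t$ & $-\frac3{2\lambda_*}\log t$ (Corollary~\ref{Cor})\\ \hline
\end{tabular}
\caption{Leading terms of $\xi_b(t)-c_*t$ when $X(t)=\beta t+\sigma W(t)$.}\label{tab}
\end{table}

The following formal check is not used in the proofs. For $X=\beta t-\eta\log(1+t)$ and $2<\beta\le\beta_c$, one expects near the front that
\[
\Psi\approx t^{-3/2}e^{-\lambda_*(x-c_*t)}\int_1^ts^{1+q}e^{-a(s-\alpha t)^2/(t-s)}ds,\qquad q=\sqrt a\,\eta-\tfrac32 .
\]
If $\alpha>0$ the integral has order $t^{q+3/2}$. If $\alpha=0$ it has order $t^{1+q/2}$, $\log t$ or $1$, according as $q>-2$, $q=-2$ or $q<-2$. The equation $\Psi=1$ then gives the four corresponding formulas of \cite{LW}, including the one with $\log\log t$.

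Two problems are not treated here. Assumption (H3) excludes a front that keeps up with the shift, as happens for $\beta\le2$. Also, although Theorem~\ref{T2} determines the remainder in \eqref{expansion} up to $O(1)$ in terms of $\psi$, we do not compute it explicitly.

\subsection{Organization of the paper}

Section~\ref{S2} contains linear estimates in the domain $\{x<ct\}$. Section~\ref{S3} compares $u$ with $\psi$. In Section~\ref{S4} we solve the nonlinear problem in the growing domain and prove Theorems~\ref{T1}--\ref{T3}. Section~\ref{S5} proves Corollary~\ref{Cor} and Theorem~\ref{T4}. The Appendix treats the functions $U_\mu$.

In Sections~\ref{S2}--\ref{S4} we take $R=1$. The rescaling that achieves this changes $\Psi$ by a bounded factor, which does not affect the proofs. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants.

\section{Estimates for the linear heat equation in a growing domain}\label{S2}

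\subsection{Brownian and Bessel bridges}

All Brownian paths other than $W$ and $B_t$ have generator $\partial_{xx}$ and kernel $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. On an interval $[s,t]$, we write $\overline Y$ for the chord of a function $Y$, and $j(\tau):=\min\{\tau-s,t-\tau\}$. Let $\bb$ be a three-dimensional Brownian bridge from $0$ to $0$, and let $\bb^\perp$ denote its last two coordinates.

We recall some standard facts; see \cite[Chapters XI and XII]{RY}. A Brownian bridge from $d>0$ to $z>0$ stays positive with probability $1-e^{-dz/(t-s)}$. Conditioned on this event, it is a three-dimensional Bessel bridge. Such a Bessel bridge $Y$ is the modulus of a three-dimensional Brownian bridge with a random endpoint, and it is stochastically increasing in $d$ and $z$. Hence there are couplings, one for each inequality, in which
\begin{equation}\label{couple}
Y\ge|\bb|,\qquad Y\le\overline Y+|\bb| .
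\end{equation}

\begin{lemma}\label{Lbridge}
{\rm(i)} Given $\ep,\ep_1>0$, there is $A_1\ge1$, independent of $s,t,d,z$, such that each of the events
\[
\{j^{1/4}-A_1\le Y\le\overline Y+\ep_1j+A_1\ \text{on }[s,t]\},\qquad\{|\bb^\perp|^2\le(1+\ep_1j)(j^{1/4}+A_1)\ \text{on }[s,t]\}
\]
has probability at least $1-\ep$. Here $Y$ is the Bessel bridge from $d$ to $z$.

{\rm(ii)} For $0\le s<t$ and $d,z>0$, a Brownian bridge from $\Gamma_D(s)+d$ to $\Gamma_D(t)+z$ stays above $\Gamma_D$ with probability at most $(1+C(1+s)^{-1/2})(1-e^{-dz/(t-s)})$.
\end{lemma}

\begin{proof}
(i) On each half of $[s,t]$, the law of $\bb$ has density at most $2^{3/2}$ with respect to a Brownian motion started at the corresponding end. The modulus of a three-dimensional Brownian motion at time $j$ is almost surely eventually between $j^{1/4}$ and $j^{9/16}$, by the Dvoretzky--Erd\H os test and the law of the iterated logarithm. Now use \eqref{couple}.

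(ii) Let $l=\overline{\Gamma_D}-\Gamma_D$, so that $l''=-\frac32(1+\tau)^{-2}$, and let $Y$ be a Brownian bridge from $d$ to $z$. The Cameron--Martin formula, an integration by parts and \eqref{couple} give
\[
\PP(Y+l>0)\le\E\Big[\mathbf 1_{\{Y>0\}}e^{\frac12\int|l''|(Y-\overline Y)}\Big]\le\PP(Y>0)\,\E\exp\Big(\frac34\int_s^t\frac{|\bb(\tau)|}{(1+\tau)^{2}}d\tau\Big).
\]
The variables $|\bb(\tau)|/\sqrt{1+\tau}$ have uniform Gaussian tails. The measure $(1+\tau)^{-3/2}d\tau$ has mass at most $2(1+s)^{-1/2}$ on $[s,t]$. Jensen's inequality for this measure bounds the last expectation by $1+C(1+s)^{-1/2}$.
\end{proof}

\subsection{The Poisson kernel and a weighted potential}

Let $\Omega:=\{t>0,\ x<ct\}$ with $c>2$. For $(t,x)\in\Omega$ and $0<s<t$ define
\[
\lambda_s=\lambda_s(t,x):=\frac{x-cs}{2(t-s)},\qquad k_s(t,x):=\frac{ct-x}{t-s}\,e^{t-s}G(t-s,x-cs).
\]
A Brownian path $\gamma$ run backward in time from $(t,x)$ first meets the ray $x=ct$ at time $s$ with density $e^{-(t-s)}k_s(t,x)$. Given $s$, the process $c\tau-\gamma(\tau)$ is a Bessel bridge on $[s,t]$ from $0$ to $ct-x$. We denote this conditional law by $\PP_s$ and realize it as
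\begin{equation}\label{gamma}
c\tau-\gamma=\big((c\tau-\gamma^0)^2+|\bb^\perp|^2\big)^{1/2},
\end{equation}
where $\gamma^0$ is a Brownian bridge from $(s,cs)$ to $(t,x)$ independent of $\bb^\perp$. In particular $\gamma\le\gamma^0$.

Fix boundary data $f$ such that
\begin{equation}\label{f}
0<f(s)\le Ce^{-\delta s}\quad\text{for }s>0,\qquad 0<\delta<\min\{1,c-2\},
\end{equation}
and set $I:=\int_0^\infty(1+s)e^{(c-2)s}f(s)\,ds$. With $D=D(t,x):=x-\Gamma_0(t)$, define
\[
\theta_s(t,x):=\frac{(1+s)f(s)}{(1+t)^{3/2}}\,e^{(1-\lambda_s^2)(t-s)},\qquad\Theta(t,x):=e^{-D}+\int_0^t\theta_s(t,x)\,ds .
\]
The curve $\Gamma_D$ passes through $(t,x)$. The height of the ray above it is
\begin{equation}\label{ds}
d_s:=cs-\Gamma_D(s)=2(1-\lambda_s)(t-s)-\tfrac32\log\tfrac{1+t}{1+s}.
\end{equation}
Note that $d_s\le cs$ if $D\ge0$. The measure in Theorem~\ref{T3} is
\begin{equation}\label{mu}
\mu_{t,x}:=\int_0^t\frac{(d_s)_+}{t-s}\,k_s(t,x)f(s)\,\boldsymbol\delta_{\lambda_s}\,ds,
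\end{equation}
where $\boldsymbol\delta_\lambda$ is the unit mass at $\lambda$.

\begin{lemma}\label{LTheta}
{\rm(i)} We have $e^{-D}\le\Theta\le(1+I)e^{-D}$ and $\Theta\le Ce^{(c-\delta)t-x}$. If $I=\infty$, then $\Theta\to\infty$ as $t\to\infty$ with $D$ bounded above.

{\rm(ii)} For points $(\tau,y),(t,x)\in\Omega$ with $\tau<t$,
\begin{equation}\label{Harnack}
\Theta(\tau,y)\le\Big(\frac{1+t}{1+\tau}\Big)^{3/2}\exp\Big(\frac{(x-y)^2}{4(t-\tau)}-(t-\tau)\Big)\Theta(t,x).
\end{equation}

{\rm(iii)} There is $\ep_0\in(0,\delta/(8c))$ such that the following holds for $t\ge1$ and $0\le x\le(c-\delta/2)t$. The quantities $\theta_s$ and $\frac{1+s}{t-s}k_sf(s)$ are comparable for $s\le(1-\ep_0/2)t$, and both are $O(e^{-t})$ for $s\ge(1-2\ep_0)t$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{f}, Fatou's lemma and the identity
\begin{equation}\label{theta2}
\theta_s=e^{-D}(1+s)e^{(c-2)s}f(s)\,e^{-(1-\lambda_s)^2(t-s)}.
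\end{equation}
For (ii), each $\theta_s$ with $s<\tau$ satisfies \eqref{Harnack}, because
\[
\frac{(x-cs)^2}{t-s}\le\frac{(x-y)^2}{t-\tau}+\frac{(y-cs)^2}{\tau-s}.
\]
So does $e^{-D}$, because $x-y\le(t-\tau)+(x-y)^2/(4(t-\tau))$.

In (iii), the second quantity divided by the first is $(4\pi)^{-1/2}(ct-x)(1+t)^{3/2}(t-s)^{-5/2}$. If $s\ge(1-2\ep_0)t$, then $cs-x\ge\delta t/4$. Both quantities then contain a factor at most $\exp(-\delta^2t^2/(64(t-s)))$, which gives the claim for small $\ep_0$.
\end{proof}

The next lemma identifies the boundary times that matter at the front.

\begin{lemma}\label{Lsources}
Let $t_n\to\infty$, $\Theta(t_n,x_n)\asymp1$ and $D_n:=D(t_n,x_n)\to\infty$. Evaluate $\lambda_s$ and $d_s$ at $(t_n,x_n)$, and put
\[
J_n:=\{s\le(1-\ep_0)t_n:\ \lambda_s\ge-1+\ep_0,\ \ (c-2-\delta/2)s\ge D_n\}.
\]
Write $(t,x)=(t_n+\tau,x_n+y)$. Locally uniformly in $(\tau,y)$,
\begin{equation}\label{negl}
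\int_{(0,t)\setminus J_n}\Big(\theta_s(t,x)+\frac{1+s}{t-s}k_s(t,x)f(s)\Big)ds\to0 .
\end{equation}
Uniformly for $s\in J_n$, we have $s\to\infty$, $\delta s/2\le d_s\le cs$, and
\begin{equation}\label{ratios}
\frac{d_s}{t_n-s}=2(1-\lambda_s)+o(1),\qquad\frac{k_s(t,x)}{k_s(t_n,x_n)}=e_{\lambda_s}(\tau,y)+o(1)=\frac{\theta_s(t,x)}{\theta_s(t_n,x_n)}.
\end{equation}
Along a subsequence, $\mu_{t_n,x_n}$ converges weakly to a finite measure $\mu\ne0$ on $[-1+\ep_0,1]$, and $\Theta(t,x)\to\int e_\lambda(\tau,y)\,\nu(d\lambda)$ locally uniformly, where $\mu/C\le\nu\le C\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LTheta}(i), $t_n\le x_n\le(c-\delta)t_n+C$ for large $n$. By Lemma~\ref{LTheta}(iii), in \eqref{negl} we need only consider $\theta_s$ and $s\le(1-\ep_0)t_n$.

If $\lambda_s<-1+\ep_0$, then $cs>x_n\ge t_n$. Hence $\theta_s(t,x)\le Ce^{-\delta t_n/c+4\ep_0t_n}$, which is exponentially small. By \eqref{theta2}, the remaining $s\notin J_n$ contribute at most
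\[
Ce^{-D_n}\int_0^{D_n/(c-2-\delta/2)}(1+s)e^{(c-2-\delta)s}ds\to0 .
\]
This proves \eqref{negl}.

On $J_n$ we have $d_s\ge(c-2)s-D_n\ge\delta s/2$, so $\lambda_s<1$ by \eqref{ds}. Since $t_n-s\asymp t_n$ and $ct_n-x_n\asymp t_n$, \eqref{ratios} follows from \eqref{ds} and Taylor's formula. Finally, on $J_n$ the density in \eqref{mu} is comparable to $\theta_s(t_n,x_n)$, whose integral over $J_n$ is $\Theta(t_n,x_n)+o(1)$. We take for $\nu$ a weak limit of $\int_{J_n}\theta_s(t_n,x_n)\boldsymbol\delta_{\lambda_s}ds$.
\end{proof}

\section{Comparison of the linear and nonlinear equations}\label{S3}

In this section we assume (H1)--(H3). The aim is the following result.

\begin{proposition}\label{PPsi}
The function $f(s):=u(s,cs)$ satisfies \eqref{f} for some $\delta$, and $f(s)\asymp\psi(s,cs)$. As $t\to\infty$, the following hold uniformly in $x$.
\begin{itemize}
\item[\rm(i)] For $0\le x\le2t-\sqrt t$, both $\Psi$ and $\Theta$ tend to $\infty$.
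\item[\rm(ii)] For $2t-\sqrt t\le x\le(c-\delta/2)t$, we have $\Theta/C-o(1)\le\Psi\le C\Theta+o(1)$.
\item[\rm(iii)] For $x\ge(c-\delta/2)t$, both $\Psi$ and $u$ tend to $0$.
\end{itemize}
\end{proposition}

We first show that the nonlinearity costs only a bounded factor ahead of the ray.

\begin{lemma}\label{Lray}
There are $c'\in(0,c)$ and $\delta'>0$ such that $u(t,x)\le Ce^{-\delta'x}$ for $x\ge c't$ and $t$ large. Moreover, $u\asymp\psi$ on $\{t>0,\ x\ge ct\}$.
\end{lemma}

\begin{proof}
Choose $0<\bar c<c'<c$ with $\xi_{b_0}(t)<\bar ct$ for large $t$. Choose $L$ so that $\kappa:=\inf r-b_0-\pi^2/(4L^2)>0$. Let $x\ge c't$ with $t$ large. The Harnack inequality gives $u(t+1,\cdot)\ge u(t,x)/C$ on $[x-L,x+L]$. On this interval $u<b_0$ from time $t$ until time $t'=(x-L)/\bar c$. Comparison with the first Dirichlet eigenfunction gives $b_0\ge e^{\kappa(t'-t-1)}u(t,x)/C$. Since $t\le x/c'$, the first claim follows.

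Changing the potential by at most an integrable function of $t$ changes $\psi$ by a bounded factor. Hence $u\le C\psi$, and for the lower bound we may take $t_0=0$. Let $x\ge ct$. Let $Q$ be the law of the backward Brownian path $\gamma$ from $(t,x)$, weighted by $u_0(\gamma(0))\exp(\int_0^t\tilde r(\tau,\gamma)d\tau)/\psi(t,x)$. The Feynman--Kac formula and Jensen's inequality give
\[
\frac{u(t,x)}{\psi(t,x)}\ge\exp\Big(-\|\omega\|_{L^1}-\int_0^t\E_Q\,u(\tau,\gamma(\tau))\,d\tau\Big).
\]
Since $u$ is bounded, by the first claim it suffices to prove $Q(\gamma(\tau)<c'\tau)\le Ce^{-\tau/C}$.

If $\gamma(\tau)<c\tau$, let $(s_1,s_2)\subset(0,t)$ be the maximal interval around $\tau$ on which $\gamma$ is below the ray. The weight does not depend on the shape of $\gamma$ inside this interval, because $\tilde r=1$ there. Given $s_1,s_2$ and the path outside $(s_1,s_2)$, the distance to the ray is therefore a Bessel bridge from $d:=cs_1-\gamma(s_1)$ to $0$.

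Here $d=0$ unless $s_1=0$. Given $s_1=0$ and $s_2$, the density of $d$ is proportional to $u_0(-d)\,d\,e^{-cd/2}e^{-d^2/4s_2}$. The last factor is decreasing, so $d$ is stochastically dominated by a fixed variable with an exponential tail. By \eqref{couple}, $c\tau-\gamma(\tau)\le d+|\bb(\tau)|$, and the coordinates of $\bb(\tau)$ have variance at most $2\tau$. This gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PPsi}]
The first sentence follows from Lemma~\ref{Lray}. Since $c-\delta>2$, comparison in $\Omega$ gives
\begin{equation}\label{crude}
u,\ \psi\le Ce^{(c-\delta)t-x}\quad\text{in }\Omega .
\end{equation}
Together with Lemma~\ref{Lray} and interior gradient estimates, this proves (iii).

Let $0\le x\le(c-\delta/2)t$ with $t$ large. Put $N:=t^{-3/2}e^{t-x^2/4t}$ and $\mathcal D:=\partial_x+x/(2t)$. We have $\psi=\psi^0+\psi^1$, where
\begin{align*}
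\psi^0&=e^{t-t_0}\int_{-\infty}^{ct_0}G(t-t_0,x-y)\Big(1-e^{-\frac{(ct_0-y)(ct-x)}{t-t_0}}\Big)\psi(t_0,y)\,dy,\\
\psi^1&=\int_{t_0}^tk_s(t,x)\psi(s,cs)\,ds .
\end{align*}
For bounded $s$ we have $k_s/t\asymp N$. Hence $\Psi\ge\psi^1/t\ge N/C$, and (i) follows.

In the range (ii), $G(t-t_0,x-y)\le Ct^{-1/2}e^{-x^2/4t+y/2}$ for $y\le ct_0$. Applying $\mathcal D$ to the integrand of $\psi^0$ produces a factor $O((1+|y|)/t)$. Thus $|\mathcal D\psi^0|+\psi^0/t\le CN\le C\psi^1/t$. A direct computation gives
\[
\mathcal Dk_s=\Big(\frac{s(ct-x)}{2t(t-s)}-\frac1{ct-x}\Big)k_s .
\]
Since $ct-x\asymp t$, we obtain
\[
\Psi\asymp\int_{t_0}^t\Big(\frac s{t-s}+\frac1t\Big)k_s(t,x)f(s)\,ds .
\]
By Lemma~\ref{LTheta}(iii), this is comparable to $\int_{t_0}^t\theta_s\,ds$ up to an additive $o(1)$. The remaining terms of $\Theta$ are $\int_0^{t_0}\theta_s\,ds\le CN$ and $e^{-D}$. The latter is at most $CN$ if $|x-2t|\le\sqrt t$, and is $o(1)$ if $x\ge2t+\sqrt t$. This proves (ii).
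\end{proof}

\section{The Fisher--KPP equation in a growing domain with arbitrary boundary data}\label{S4}

Let $u$ be any bounded positive solution of $u_t=u_{xx}+u(r-u)$ in $\Omega$, where $r$ is bounded and $|r-1|\le\omega(t)$ with $\omega\in L^1$. We assume that $\liminf_{x\to-\infty}u(0,x)>0$ and that $f(s)=u(s,cs)$ satisfies \eqref{f}. Then $u$ satisfies \eqref{crude}. The next result removes the asymptotic hypothesis on the boundary values from the growing-domain result of \cite{LW}.

\begin{proposition}\label{Pgrow}
Let $(t_n,x_n)\in\Omega$ and $t_n\to\infty$.
\begin{itemize}
\item[\rm(i)] $u(t_n,x_n)\to0$ if and only if $\Theta(t_n,x_n)\to0$, and $u(t_n,x_n)\to1$ if and only if $\Theta(t_n,x_n)\to\infty$.
\item[\rm(ii)] If $I=\infty$, $\Theta(t_n,x_n)\asymp1$ and $\mu_{t_n,x_n}\to\mu$ weakly, then $u(t_n+\cdot,x_n+\cdot)\to U_\mu$ locally uniformly.
\item[\rm(iii)] If $I<\infty$ and $\Theta(t_n,x_n)\asymp1$, every limit of $u(t_n+\tau,x_n+y)$ is a translate of $\Phi_1(y-2\tau)$.
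\end{itemize}
\end{proposition}

\subsection{Upper and lower estimates}

The proof rests on three lemmas.

\begin{lemma}\label{Lup}
There is a bounded function $\chi$ with $\chi(s)\to1$ as $s\to\infty$ such that the following holds. If $D'\ge0$, $(t,x)\in\Omega$ and $z:=x-\Gamma_{D'}(t)>0$, then
\begin{equation}\label{upper}
u(t,x)\le C(1+z)e^{-z}+\int_0^t\chi(s)\Big(1-e^{-\frac{(cs-\Gamma_{D'}(s))z}{t-s}}\Big)_+k_s(t,x)f(s)\,ds,
\end{equation}
with $C$ independent of $D'$. Consequently,
\begin{equation}\label{upper2}
u\le C\Theta\big(1+\log(1/\Theta)\big)+Ce^{-\delta t/2}\quad\text{wherever }\Theta<1,
\end{equation}
and $u\le C\sqrt\Theta+Ce^{-\delta t/2}$ throughout $\Omega$.
\end{lemma}

\begin{proof}
The parabolic boundary of the wedge $\{\Gamma_{D'}(t)<x<ct\}$ consists of its two sides. Let $v$ solve $v_t=v_{xx}+(1+\omega)v$ in the wedge, with $v=0$ on the left side and $v=f$ on the right side. Take $w$ from (K1). For large $K$, the function $Ke^{\int_0^t\omega}w(t,x-D')+v$ is a supersolution that dominates $u$ on both sides, and hence in the wedge. Now
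\[
v(t,x)=\int_0^te^{\int_s^t\omega}\,\PP_s(\gamma>\Gamma_{D'})\,k_s(t,x)f(s)\,ds .
\]
Since $\gamma\le\gamma^0$, (K1) and Lemma~\ref{Lbridge}(ii) give \eqref{upper}.

By \eqref{crude}, it suffices to prove \eqref{upper2} for $t\ge1$ and $x\le(c-\delta/2)t$. Take $D'=D(t,x)+\log\Theta(t,x)$, which is nonnegative. Then $z=\log(1/\Theta)>0$, and so $x>0$. The bracket in \eqref{upper} is at most $czs/(t-s)$, and Lemma~\ref{LTheta}(iii) gives \eqref{upper2}.
\end{proof}

For the lower estimate we start from the Feynman--Kac inequality
\begin{equation}\label{FK}
u(t,x)\ge\int_0^t\Pi_s(t,x)\,k_s(t,x)f(s)\,ds,\qquad\Pi_s:=\E_s\exp\Big(-\int_s^t\big(u(\tau,\gamma(\tau))+\omega(\tau)\big)d\tau\Big).
\end{equation}

\begin{lemma}\label{Llow}
Let $t_n\to\infty$ and $\Theta(t_n,x_n)\asymp1$. Put $\Gamma:=\Gamma_{D(t_n,x_n)}$, and evaluate $\lambda_s$ and $d_s$ at $(t_n,x_n)$. For each $\ep\in(0,1)$ there is $A$ with the following property. Fix $T\ge A$ and $A<z\le(4-\ep_0)T$, and put $(t,x)=(t_n-T,\Gamma(t_n-T)+z)$. Then, for large $n$,
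\[
\Pi_s(t,x)\ge(1-\ep)^3\Big(1-e^{-\frac{(d_s-A)(z-A)}{t-s}}\Big)
\]
for all $s\in[A,(1-\ep_0)t_n]$ such that $d_s>A$ and $\lambda_s\ge-1+\ep_0$.
\end{lemma}

\begin{proof}
Let $\ep_1=\ep_0/4$, and take $A_1$ from Lemma~\ref{Lbridge}(i). The process $Y:=\gamma^0-\overline\Gamma-A$ is a Brownian bridge on $[s,t]$ from $d_s-A$ to $z-A$. With probability at least $(1-\ep)^2(1-e^{-(d_s-A)(z-A)/(t-s)})$, it stays positive and both events of Lemma~\ref{Lbridge}(i) occur. It suffices to show that $\int_s^t(u+\omega)\le\ep$ on this event, if $A$ is large.

\emph{Step 1: the path stays ahead of $\Gamma$.} By Lemma~\ref{LTheta}(i), $(ct-x)/(t-s)\ge\delta/2\ge2\ep_1$ for large $n$. Hence
\[
p:=c\tau-\gamma^0\ge\frac{ct-x}{t-s}(\tau-s)-\ep_1j-A_1\ge\ep_1j-A_1 .
\]
By \eqref{gamma}, $\gamma^0-\gamma=\sqrt{p^2+|\bb^\perp|^2}-p$. This function of $p$ is nonincreasing and $2$-Lipschitz. At $p=1+\ep_1j$ it is at most $(j^{1/4}+A_1)/2$. Thus $\gamma^0-\gamma\le\frac12j^{1/4}+5A_1$. Since $\Gamma$ is convex, $\overline\Gamma\ge\Gamma$, and therefore
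\begin{equation}\label{height}
h:=\gamma-\Gamma\ge A-6A_1+\tfrac12j^{1/4}\ge0 .
\end{equation}

\emph{Step 2: the path is not too far ahead.} Put $\rho:=t_n-\tau$, so that $\rho\ge\max\{T,j\}$. The inequality $\overline{\gamma^0}\le x_n+(2-\ep_0)\rho+1$ holds at $\tau=s$ by the condition on $\lambda_s$, and at $\tau=t$ by the condition on $z$. So it holds on $[s,t]$. If $A\ge4(A_1+1)/\ep_0$, it follows that
\begin{equation}\label{far}
\gamma\le\gamma^0\le\overline{\gamma^0}+\ep_1j+A_1\le x_n+(2-\ep_0/2)\rho .
\end{equation}

\emph{Step 3: $u$ is small along the path.} Let $L(\tau):=\frac32\log\frac{1+t_n}{1+\tau}$, so that $\Gamma=x_n-2\rho+L$. Then \eqref{far} reads $h+L\le(4-\ep_0/2)\rho$. By convexity $0\le L\le L(0)\rho/t_n$, so $L/\rho$ and $L^2/\rho$ tend to $0$ uniformly. We apply \eqref{Harnack} between $(\tau,\gamma(\tau))$ and $(t_n,x_n)$. For large $n$ this gives
\[
\log\Theta(\tau,\gamma)\le C-h+\frac{(h+L)^2}{4\rho}\le C-\frac{\ep_0}8h+\frac{(h+L)L}{4\rho}\le C+1-\frac{\ep_0}{10}h .
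\]
By Lemma~\ref{Lup} and \eqref{height},
\[
\int_s^t(u+\omega)\,d\tau\le Ce^{-\ep_0(A-6A_1)/20}+\int_A^\infty\big(Ce^{-\delta\tau/2}+\omega\big)d\tau .
\]
The right side is at most $\ep$ for large $A$.
\end{proof}

The last lemma identifies an entire solution from its far field. It is proved in the Appendix.

\begin{lemma}\label{Lsup}
Let $\mu$ be a finite measure on $[-1+\ep_0,1]$, for some $\ep_0\in(0,1)$. Then the limit \eqref{Umu} exists. Let $0\le U\le1$ be an entire solution of $U_\tau=U_{yy}+U-U^2$, and write $z=y+2T$.
\begin{itemize}
\item[\rm(i)] Suppose that for each $\ep>0$ there is $A$ such that $U(-T,y)\le(1+\ep)H_\mu(-T,y)+\ep ze^{-z}$ for $A\le z\le4T$ and all large $T$. Then $U\le U_\mu$.
\item[\rm(ii)] Suppose that for each $\ep>0$ there is $A$ such that $U(-T,y)\ge(1-\ep)H_\mu(-T,y)$ for $A\le z\le(4-\ep_0)T$ and all large $T$. Then $U\ge U_\mu$.
\item[\rm(iii)] The functions $U_{K\boldsymbol\delta_\lambda}$, $K>0$, are the time translates of $\Phi_\lambda(y-c_\lambda\tau)$ if $\lambda>0$, of $\Phi_{|\lambda|}(-y-c_{|\lambda|}\tau)$ if $\lambda<0$, and of $(1+e^{-\tau})^{-1}$ if $\lambda=0$.
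\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Pgrow}]
If $\Theta(t_n,x_n)$ is bounded away from $0$, then $ct_n-x_n\to\infty$. By parabolic estimates, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly, together with its space derivative. The limit $U$ is a bounded entire solution of $U_\tau=U_{yy}+U-U^2$, so $0\le U\le1$. We write $z=y+2T$.

(ii) By Lemma~\ref{LTheta}(i), $D_n\to\infty$, so Lemma~\ref{Lsources} applies. Fix $A>0$ and use \eqref{upper} at $(t_n-T,x_n+y)$ with $D'=D_n-A$. The times $s\notin J_n$ are negligible by \eqref{negl}. On $J_n$ we have $\chi(s)\to1$ and $d_s\to\infty$. So by \eqref{ratios}, for $z>A$,
\begin{equation}\label{ballot}
1-e^{-\frac{(d_s\pm A)(z\pm A+o(1))}{t_n-T-s}}=(1+o(1))\frac{d_s}{t_n-s}\,q_{\lambda_s}(z\pm A).
\end{equation}
By concavity, $q_\lambda(z+A)\le(1+A/z)q_\lambda(z)$ and $q_\lambda(z-A)\ge(1-A/z)q_\lambda(z)$. Letting $n\to\infty$ and using \eqref{mu} and \eqref{ratios}, we get
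\begin{equation}\label{Uup}
U(-T,y)\le C(1+z+A)e^{-z-A}+(1+A/z)H_\mu(-T,y).
\end{equation}
Since $A$ is arbitrary, the hypothesis of Lemma~\ref{Lsup}(i) holds. Now take $A=A(\ep)$ from Lemma~\ref{Llow}. Restricting \eqref{FK} to $J_n$ and using \eqref{ballot}, we get
\begin{equation}\label{Ulow}
U(-T,y)\ge(1-\ep)^3(1-A/z)H_\mu(-T,y)\quad\text{for }T\ge A,\ A<z\le(4-\ep_0)T .
\end{equation}
This verifies the hypothesis of Lemma~\ref{Lsup}(ii). Hence $U=U_\mu$.

(iii) Here $\Theta\asymp e^{-D}$, so after a bounded translation we may take $x_n=\Gamma_0(t_n)$. By \eqref{upper2}, $U(-T,y)\le Cze^{-z}$ for large $z$. For the lower bound, apply Lemma~\ref{Llow} with $\ep=1/2$. Restrict \eqref{FK} to a fixed unit interval of times $s\ge A$ on which $d_s\ge A+1$. By Lemma~\ref{LTheta}(iii) and \eqref{theta2},
\[
U(-T,y)\ge(z-A)e^{-z}/C\quad\text{for }T\ge A,\ A<z\le(4-\ep_0)T,
\]
with $C$ independent of $T$ and $z$. Since $H_{\boldsymbol\delta_1}(-T,y)=ze^{-z}$, Lemma~\ref{Lsup} places $U$ between two critical waves. We conclude by (K3).

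(i) We distinguish three cases; the equivalences then follow by passing to subsequences. If $\Theta(t_n,x_n)\to0$, then $u(t_n,x_n)\to0$ by \eqref{upper2}.

If $\Theta(t_n,x_n)\asymp1$, then every limit satisfies $0<U(0,\cdot)<1$. This is clear when $I<\infty$. When $I=\infty$, \eqref{Ulow} shows that $U(-T,\cdot)\not\equiv0$, and \eqref{Uup} shows that $U(-T,0)\to0$ as $T\to\infty$. So the strong maximum principle applies.

Finally, let $\Theta(t_n,x_n)\to\infty$, and suppose first that $x_n\to\infty$. By Lemma~\ref{LTheta}(i) and continuity, there is $t_n'\in(x_n/(c-\delta/2),t_n)$ with $\Theta(t_n',x_n)=1$. The functions $\Theta(t_n'+\cdot,x_n)$ are locally bounded, by Lemma~\ref{Lsources} if $I=\infty$ and by Lemma~\ref{LTheta}(i) otherwise. Thus $t_n-t_n'\to\infty$.

Fix a large $L$. By the previous case, $u(t_n',\cdot)$ is bounded below on $[x_n-L,x_n+L]$ by a positive constant independent of large $n$. For $t\ge t_n'$, $u$ therefore dominates $\exp(-\int_{t_n'}^t\omega)$ times a translate of a fixed positive solution of the Fisher--KPP equation on $[-L,L]$ with Dirichlet conditions. That solution converges to the positive steady state, whose value at $0$ tends to $1$ as $L\to\infty$. Since $U\le1$, we obtain $u(t_n,x_n)\to1$. If $x_n$ is bounded above, the same argument works with $t_n'$ equal to an arbitrarily large constant, because $\liminf_{x\to-\infty}u(0,x)>0$.
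\end{proof}

\subsection{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We apply Proposition~\ref{Pgrow} to the solution of \eqref{eq}. By Proposition~\ref{PPsi}, condition \eqref{test} is equivalent to $I<\infty$. Also, $u\to1$ uniformly for $x\le0$, $u\to0$ uniformly for $x\ge(c-\delta/2)t$, and $\limsup_{t\to\infty}\sup_xu\le1$.

\begin{proof}[Proof of Theorem~\ref{T1}]
The two equivalences follow from Propositions~\ref{PPsi} and~\ref{Pgrow}(i). The same propositions provide $K>1$ with the following property for large $t$ and $x\ge0$. If $u\ge b$ or $\Psi\ge1$ at $(t,x)$, then $x<ct$ and $\Theta\ge1/K$. Conversely, $\Theta\ge K$ implies both $u\ge b$ and $\Psi\ge1$.

By \eqref{Harnack}, $\Theta(t+C,x)\ge\frac12e^C\Theta(t,x)$ for large $t$. Choosing $e^C=2K^2$ gives $m(t-C)\le\xi_b(t)\le m(t+C)$. The last assertion follows from Lemma~\ref{LTheta}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
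Assume (ii). Every limit of $u(t_n+\tau,\tilde m(t_n)+y)$ solves the homogeneous equation with datum $\Phi_\lambda$ at $\tau=0$. Hence $\tilde m(t+\tau)-\tilde m(t)\to c_\lambda\tau$ uniformly for $\tau\in[0,1]$, and $\xi_b(t)/t\to c_\lambda$. Since $\Psi(t,m(t))=1$, Theorem~\ref{T1} keeps $u(t,m(t))$ away from $0$ and $1$. So $m-\tilde m$ and $\xi_b-\tilde m$ are bounded for large $t$.

Now assume (i). The limit lies in $[2,c)$, so it equals $c_\lambda$ for some $\lambda\in(0,1]$. We claim that if $t_n\to\infty$ and $u(t_n,x_n)$ is a fixed number in $(0,1)$, then every limit of $u(t_n,x_n+\cdot)$ is a translate of $\Phi_\lambda$. If $I<\infty$, then $\lambda=1$ and this is Proposition~\ref{Pgrow}(iii). So let $I=\infty$.

\emph{Step 1: the speed bounds the boundary data.} Take $\lambda'<\lambda$ with $c_{\lambda'}<c$. For large $S$, define $(t,x)$ by $x=c_{\lambda'}t=cS+2\lambda'(t-S)$. Then $t/S$ is a constant larger than $1$, and $(1-\lambda'^2)(t-S)=\lambda'(c-c_{\lambda'})S$. Since $c_{\lambda'}>c_\lambda$, we have $u(t,x)<b$, so $\Theta(t,x)\le C$. Keeping only the times $s\in[S,S+1]$ in $\Theta$ gives
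\[
\int_S^{S+1}f\le CS^{1/2}e^{-\lambda'(c-c_{\lambda'})S}.
\]
Letting $\lambda'\uparrow\lambda$, we obtain
\begin{equation}\label{fbound}
\int_0^t(1+s)f(s)e^{\lambda(c-c_\lambda)s}ds\le e^{o(t)}.
\end{equation}

\emph{Step 2: the measure concentrates.} We have $\Theta(t_n,x_n)\asymp1$, and so $x_n\ge t_n$ for large $n$. Apply \eqref{Harnack} with $\tau=x_n/c_\lambda$ and $y=\xi_b(\tau)=x_n+o(t_n)$, where $\Theta(\tau,y)\asymp1$. It shows that $t_n-\tau\le o(t_n)$, that is, $x_n\ge c_\lambda t_n-o(t_n)$. Next we use the identity
\[
(1-\lambda_s^2)(t-s)=\lambda(c-c_\lambda)s-\lambda(x-c_\lambda t)-(\lambda_s-\lambda)^2(t-s).
\]
By \eqref{fbound}, the times $s\in J_n$ with $|\lambda_s-\lambda|\ge\ep$ contribute at most $e^{-\ep^2\ep_0t_n+o(t_n)}$ to $\Theta(t_n,x_n)$. So the measures $\nu$ and $\mu$ of Lemma~\ref{Lsources} are point masses at $\lambda$. The claim follows from Proposition~\ref{Pgrow}(ii) and Lemma~\ref{Lsup}(iii).

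The convergence in the claim holds in $C^1_{\rm loc}$. Thus, for each level in $(0,1)$ and large $t$, we have $u_x<0$ wherever $u$ takes that level, and the level is taken exactly once. It follows that the locally uniform convergence of $u(t,\xi_b(t)+\cdot)$ to $\Phi_\lambda(\cdot+\Phi_\lambda^{-1}(b))$ is uniform on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Part (i) follows from Proposition~\ref{Pgrow} and Lemmas~\ref{Lsources} and~\ref{Lsup}(iii). In (ii) we may assume $I=\infty$. By \eqref{Harnack}, $\Theta$ is strictly increasing in $t\ge1$. So for large $x$ there is a unique $T(x)$ with $\Theta(T(x),x)=1$.

Let $x_n\to\infty$. By Lemma~\ref{Lsources}, along a subsequence $T(x_n+y)-T(x_n)$ converges to the function $\mathcal T(y)$ defined by
\[
\int e_\lambda(\mathcal T(y),y)\,\nu(d\lambda)=1 .
\]
The function $\int e_\lambda\,d\nu$ is convex in $(\tau,y)$ and increasing in $\tau$, so $\mathcal T$ is concave. Suppose that $\mathcal T$ is affine on $[-1,1]$ with slope $p$. Differentiating twice gives $\lambda=p(1+\lambda^2)$ for $\nu$-almost every $\lambda$. Since $\lambda/(1+\lambda^2)$ is injective on $[-1,1]$, $\nu$ is then a point mass.

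Put $\Delta(x):=2T(x)-T(x-1)-T(x+1)$. The above shows that $\liminf_{x\to\infty}\Delta\ge0$ and that $T(x+1)-T(x)$ is bounded. For a fixed large $x_0$, the integral $\int_{x_0}^N\Delta$ telescopes and is bounded in $N$. Hence $N^{-1}\int_{x_0}^N|\Delta|\to0$, and so $\Delta\to0$ along a set $\mathcal A$ of density one.

If $x_n\in\mathcal A$, then $\mathcal T$ is affine on $[-1,1]$ and $\nu$ is a point mass. Finally, $t_n-T(x_n)$ is bounded by \eqref{Harnack}. Replacing $T(x_n)$ by $t_n$ only multiplies $\nu$ by a positive function of $\lambda$. So $\mu$ is a point mass.
\end{proof}

\section{Estimates for the problem with a random shift}\label{S5}

We now assume (G), so $R=1-a$. If $X(t)/t\to\beta>2$, then (H1)--(H3) hold for every $c\in(2,\beta)$. Only the size of $\psi$ up to bounded factors matters below, so we let $\psi$ solve the linear equation with potential $r$ itself. Since $r\le1$, for each $\kappa>0$ we have
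\begin{equation}\label{exp}
\psi(s,y)\le C_\kappa e^{-\kappa y+(1+\kappa^2)s}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{Cor}]
For each small $\ep>0$, $r$ lies between two step environments with speeds $\beta\pm\ep$ and with values within $\ep$ of $1-a$ and $1$. By comparison, scaling and the continuity of \eqref{speed}, $\xi_b(t)/t\to c_*$. So Theorem~\ref{T2} applies.

If $\beta>\beta_c$, choose $c\in(\beta_c,\beta)$ and $\kappa=c/2$ in \eqref{exp}. The integrand in \eqref{test} is then at most $Cs\exp((a-(c/2-\sqrt R)^2)s)$, which is integrable. We conclude by Theorem~\ref{T1}.
\end{proof}

Assume \eqref{XW} with $2<\beta\le\beta_c$, and write $\zeta:=\sigma W$ and $\lambda:=\lambda_*=\beta/2-\sqrt a$. Note that $\lambda(\beta-c_*)=\beta^2/4-1>0$, which gives $c_*<\beta$ and $\alpha<1$. Constants may now depend on the realization, but not on $t$.

For large $t$, choose $L=C\log t$ such that, for all $\tau\le t$,
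\begin{equation}\label{rL}
r(\tau,y)\le R+\tfrac1t\ \text{ if }y\le\beta\tau+\zeta(\tau)-L,\qquad r(\tau,y)\ge1-\tfrac1t\ \text{ if }y\ge\beta\tau+\zeta(\tau)+L .
\end{equation}
For $0\le s<t$ define
\[
F(s,x):=\Big(1-\frac{\beta^2}4\Big)s-\frac\beta2\zeta(s)+R(t-s)-\frac{(x-\beta s-\zeta(s))^2}{4(t-s)}.
\]

\begin{lemma}\label{LF}
With probability tending to $1$ as $t\to\infty$, for all $|x-c_*t|\le t^{2/3}$,
\begin{align}
\log\psi(t,x-L)&\le\sup_{0\le s<t}F(s,x)+C\log t,\label{Fup}\\
\log\psi(t,x)&\ge F(s,x)-C\log t\qquad\text{for all }\sqrt t\le s\le\tfrac{1+\alpha}2t.\label{Flow}
\end{align}
\end{lemma}

\begin{proof}
Put $y_s:=\beta s+\zeta(s)$. Duhamel's formula, \eqref{rL} and \eqref{exp} with $\kappa=\beta/2$ give
\[
\psi(t,x-L)\le t^Ce^{F(0,x)}+t^C\int_0^te^{R(t-s)+(1+\beta^2/4)s}\int_{y_s}^\infty G(t-s,x-y)e^{-\beta y/2}\,dy\,ds .
\]
The inner integrand is a multiple of a Gaussian centered at $x-\beta(t-s)$. This center is below $y_s$ for large $t$, because $c_*<\beta$. So the inner integral is at most $\exp(-\beta y_s/2-(x-y_s)^2/(4(t-s)))$, which proves \eqref{Fup}.

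With probability tending to $1$, $\zeta$ oscillates by at most $\log t$ on every unit subinterval of $[0,t+1]$. It therefore suffices to prove \eqref{Flow} for integers $s$. Choose $N$ with $\log t\le2^{-N}s<2\log t$. The points $2^{-i}s$ and $(1-2^{-i})s$, $1\le i\le N$, divide $[0,s]$ into $2N$ intervals $I_i$. Neighboring intervals have lengths within a factor $2$ of each other.

Let $o_i$ be the oscillation of $\zeta$ on $I_i$. The variables $o_i^2/|I_i|$ are i.i.d.\ with an exponential moment. By the exponential Chebyshev inequality,
\begin{equation}\label{osc}
\sum_io_i^2/|I_i|\le C\log t
\end{equation}
except on an event of probability at most $t^{-2}$. So \eqref{osc} holds for all the integers $s$ considered, with probability tending to $1$.

Let $\varphi$ be linear on each $I_i$, with $\varphi(0)=0$ and $\varphi(s)=\zeta(s)$. At the common endpoint of $I_i$ and $I_{i+1}$, let $\varphi=\zeta+2L+o_i+o_{i+1}$. Then $\varphi\ge\zeta+2L$ outside the first and last intervals. By \eqref{osc} and $L=C\log t$,
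\[
\frac{\zeta(s)^2}s+\int_0^s|(\varphi-\overline\varphi)'|^2=\int_0^s|\varphi'|^2\le C\log t .
\]
Let $Y$ be a Brownian bridge on $[0,s]$ from $0$ to $0$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for fixed $\varphi$,
\[
\PP(Y\ge\varphi-\overline\varphi-1)\ge\PP(Y\ge-1)^2\exp\Big(-\frac12\int_0^s|\varphi'|^2\Big)\ge t^{-C}.
\]

Consider a bridge that starts in a fixed bounded set where $u_0$ has positive mass, and ends at $y\in[y_s,y_s+1]$ at time $s$. On the above event it stays above $\beta\tau+\zeta(\tau)+L$, except during a time at most $4\log t$. By \eqref{rL} and the Feynman--Kac formula,
\[
\psi(s,y)\ge t^{-C}e^{s-y_s^2/4s}\ge t^{-C'}e^{(1-\beta^2/4)s-\beta\zeta(s)/2}\quad\text{for }y\in[y_s,y_s+1].
\]
Using $r\ge R$ on $[s,t]$ gives \eqref{Flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We drop the index $t$ from $\ell,B,M,Z$. Completing the square gives
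\begin{equation}\label{square}
F(s,c_*t+y)=-\lambda y-\sqrt a\,\zeta(s)-\frac{\big(2\sqrt a\,(s-\alpha t)+\zeta(s)-y\big)^2}{4(t-s)}.
\end{equation}
Define
\[
p:=-\frac{\beta\zeta(\alpha t)}{4\lambda\sqrt a\,\ell},\qquad\Lambda:=\max_v\{B(v)-(v-p)^2\},\qquad y_*:=\frac{-\sqrt a\,\zeta(\alpha t)+\sigma\sqrt{a\ell}\,\Lambda}{\lambda},
\]
where the maximum is restricted to $v\ge0$ if $\alpha=0$. Then $p=\OP(t^{-1/6})$ and $\Lambda=\OP(1)$.

\emph{Step 1: $\xi_b(t)=c_*t+y_*+\OP(\log t)$.} In \eqref{square} put $s=\alpha t+\ell v$ and $y=y_*+y'$, with $|y'|\le t^{1/3}$. We have
\[
\zeta(s)=\zeta(\alpha t)-\sigma\sqrt\ell\,B(v),\qquad1+\frac{\sqrt a}\lambda=\frac\beta{2\lambda},\qquad\frac{a\ell^2}{(1-\alpha)t}=\sigma\sqrt{a\ell}.
\]
Therefore
\[
F=-\lambda y'+\sigma\sqrt{a\ell}\,\Big\{B(v)-\Lambda-\frac{(v-p+e(v))^2}{1-\ell v/((1-\alpha)t)}\Big\},
\]
where $|e(v)|\le Ct^{-1/3}(1+|\Lambda|+|B(v)|)$. For $0\le s<t$ the denominator lies in $(0,1/(1-\alpha)]$. Also $\sup_v|B(v)|/(1+|v|)=\OP(1)$. Hence the expression in braces is negative outside a range $|v|\le\OP(1)$. Inside such a range it equals $B(v)-(v-p)^2-\Lambda+\OP(t^{-1/3})$. Since $\sqrt\ell\asymp t^{1/3}$, we obtain
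\[
\sup_{0\le s<t}F(s,c_*t+y_*+y')=-\lambda y'+\OP(1)
\]
uniformly in $y'$.

The same value, up to $\OP(1)$, is taken at the time $s$ corresponding to the maximizer in $\Lambda$. This time lies in the range of \eqref{Flow} with probability tending to $1$. When $\alpha=0$, this uses that the maximizer is almost surely positive.

Now take $y'=\pm K\log t$ with $K$ large. By Lemma~\ref{LF}, with probability close to $1$ for large $t$,
\[
\psi(t,c_*t+y_*+K\log t-L)\le t^{-1},\qquad\psi(t,c_*t+y_*-K\log t)\ge t^2 .
\]
At the first point $u\le\psi$ is small. At the second point $\Psi\ge t/C$, so $u$ is close to $R$ by Theorem~\ref{T1}. By Corollary~\ref{Cor}, $u(t,\cdot)$ is uniformly close to a decreasing wave. So $\xi_b(t)$ lies between the two points.

\emph{Step 2: expansion of $\Lambda$.} If $\alpha=0$, then $p=0$ and $\Lambda=M$, and \eqref{expansion} follows. Let $\alpha>0$, and for $\kappa\in\R$ put
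\[
\mathcal R(\kappa):=\max_v\{B(v)-v^2+2\kappa v\}-M-2\kappa Z .
\]
This function is convex and nonnegative, and $\Lambda=M+2pZ-p^2+\mathcal R(p)$. For deterministic $\kappa$, stationarity of the increments of $B$ gives $\E\max_v\{B(v)-(v-\kappa)^2\}=\E M$. Hence $\E[\mathcal R(\kappa)+\mathcal R(-\kappa)]=2\kappa^2$.

By convexity, $\mathcal R(p)\le\mathcal R(\kappa)+\mathcal R(-\kappa)$ whenever $|p|\le\kappa$. Since $p=\OP(t^{-1/6})$, Markov's inequality gives $\mathcal R(p)=\OP(t^{-1/3})$. Thus $\Lambda=M+2pZ+\OP(t^{-1/3})$. Substituting this into $y_*$ gives \eqref{expansion}.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma~\ref{Lsup}}

The operator $S_t$ is monotone and subadditive on nonnegative functions. It also satisfies $S_t(K\phi)\le KS_t\phi$ for $K\ge1$, and $S_t\phi\le e^tG(t,\cdot)*\phi_+$. Call a family $(\phi_T)$ \emph{negligible} if $S_{T+\tau}\phi_T\to0$ pointwise as $T\to\infty$, for each $\tau$. With $z=y+2T$, the following three families are negligible:
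\[
e^{-z},\qquad\mathbf 1_{\{|y|\ge2T-A\}},\qquad H_\mu(-T,y)\mathbf 1_{\{z\ge(4-\ep_0)T\}}.
\]
For the first, this is (K2). For the second, the linear bound is $O(T^{-1/2})$. For the third we use the linear bound and $q_\lambda(z)\le z$. At a fixed point $(\tau,y_0)$, the function $y\mapsto e^{T+\tau}G(T+\tau,y_0-y)e_\lambda(-T,y)$ is a Gaussian of bounded mass and variance $2(T+\tau)$. Its center is at $z=2(1-\lambda)T+O(1)\le(4-2\ep_0)T+O(1)$. So the bound is exponentially small in $T$.

\emph{Existence of the limit.} Put $V_T(\tau,\cdot):=S_{T+\tau}H_\mu(-T,\cdot)$. For $\lambda<1$ we have $e_\lambda\,q_\lambda(y-2\tau)=(e_\lambda-e_{2-\lambda})/(2-2\lambda)$, and the case $\lambda=1$ is a limit of these. So $H_\mu+e^{2\tau-y}$ solves $H_\tau=H_{yy}+H$. It is positive for $y\ge2\tau$ and equals $1$ on $y=2\tau$. By the maximum principle, $V_{T'}\le(H_\mu)_++e^{2\tau-y}$. Using this at time $-T$, with $T<T'$, we get
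\[
V_{T'}(\tau,\cdot)\le V_T(\tau,\cdot)+S_{T+\tau}(e^{-z}).
\]
Hence $\limsup_{T'\to\infty}V_{T'}\le\liminf_{T\to\infty}V_T$, and the limit exists.

\emph{Proof of {\rm(i)}.} Enlarge $A$ so that $\ep ze^{-z}\le\Phi_1(z-\log(2\ep))$ for $z\ge A$. Then
\[
U(-T,\cdot)\le(1+\ep)H_\mu(-T,\cdot)_++\Phi_1(z-\log(2\ep))+\mathbf 1_{\{|y|\ge2T-A\}}.
\]
Apply $S_{T+\tau}$ and let $T\to\infty$. This gives $U\le(1+\ep)U_\mu+\Phi_1(y-2\tau-\log(2\ep))$. Now let $\ep\to0$.

\emph{Proof of {\rm(ii)}.} For $0<\ep<1$ we have
\[
\min\{H_\mu(-T,\cdot)_+,1\}\le\frac{U(-T,\cdot)}{1-\ep}+\mathbf 1_{\{|y|\ge2T-A\}}+H_\mu(-T,\cdot)\mathbf 1_{\{z\ge(4-\ep_0)T\}}.
\]
Apply $S_{T+\tau}$, and let $T\to\infty$ and then $\ep\to0$.

\emph{Proof of {\rm(iii)}.} Let $|\lambda|<1$. Then $e_\lambda(-T,y)\le e^{-(1-|\lambda|)^2T}$ for $0\le z\le4T$, and $q_\lambda(z)\to1/(2-2\lambda)$ as $z\to\infty$. The solution listed in (iii) is asymptotic to $e_\lambda$ where $e_\lambda$ is small. A time translation multiplies $e_\lambda$ by an arbitrary positive constant. So a suitable translate satisfies the hypotheses of both (i) and (ii) with $\mu=K\boldsymbol\delta_\lambda$. For $\lambda=1$ the same is true of $\Phi_1(y-2\tau-\log K)$. \qed

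\end{document}
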